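\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{CRITICAL COUPLING AND EXCITED STATES OF TEXTURES IN DILATON GRAVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence and non-existence theorems for self-similar global textures coupled to a massless dilaton through $e^{2a\phi}\mathcal L$. For every $a\ne-1$, every gravitational strength on the past light cone of the collapse, and every $n\ge0$, there is a texture with $n$ nodes. The dilaton limits the strength $\epsilon$ at the centre, which obeys $\epsilon(a+1)^2<1/(n+\pi^2/8)$. When $\epsilon$ and $\epsilon(a+1)^2$ are small, the largest possible node number is asymptotic to $\sqrt7/[4\pi\epsilon(a+1)^2]$. The nodeless texture exists if $\epsilon\le1/400$ and $\epsilon(a+1)^2\le1/4$, and as $\epsilon\to0$ there is a sharp critical value of $\epsilon(a+1)^2$, lying between $1/4$ and $2/3$. The light cone is a curvature singularity even in the Einstein frame.
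\end{abstract}

\maketitle

\section{Introduction}

If a global symmetry breaks in the early universe and the vacuum manifold has non-trivial $\Pi_3$, the field is left with knots known as textures \cite{TUROK}. A knot is unstable and shrinks until it unwinds. In flat space its collapse is described by an exact self-similar solution \cite{FLAT}, and the corresponding strong gravitational field was computed in \cite{DUR}. This solution is the first of an infinite sequence labelled by a node number. The sequence was constructed by Bizo\'n in flat space \cite{BIZ} and by Bizo\'n and Wasserman in Einstein gravity \cite{BW}.

In low-energy string theory the metric is accompanied by a dilaton $\phi$ \cite{LESG}. Its effect on global strings and monopoles was examined in \cite{DG}, and its effect on textures by Dando \cite{DANDO}, who multiplied the texture Lagrangian by $e^{2a\phi}$. For a massless dilaton, Dando found nodeless self-similar solutions numerically. They ceased to exist at $|a+1|\approx(2/\pi)\epsilon^{-1/2}$, where $\epsilon$ is the gravitational strength of the texture. The analytic argument given there for a critical coupling is not a proof: it uses an inequality that fails near the centre, and a bound that is not shown to be uniform in $a$. Dando also found that the curvature scalars on the past light cone are finite in the Einstein frame but not in the string frame, and left open whether the cone is a non-scalar singularity. As far as we know, no existence theorem has been proved for this system and its excited states have not been studied.

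Here we prove that the critical coupling exists, bound it on both sides, and show that it is sharp in the limit of weak gravity. We also construct and count excited states. The critical coupling turns out to express a screening effect: the dilaton weakens gravity at the centre relative to the light cone. If the strength is prescribed on the cone, textures with any number of nodes exist for every $a\neq-1$. Finally we settle the question about the light cone. All of the arguments are analytic.

The paper is arranged as follows. Section II recalls the Einstein case. Section III states and proves our results for the dilaton, and Section IV compares them with earlier work.

\section{Textures in Einstein gravity}

In the sigma-model approximation the texture is a unit four-vector $\psi^i$. We use the self-similar hedgehog ansatz of \cite{DUR,DANDO},
\be
\psi=(\cos\chi,\ \hat{\mathbf r}\sin\chi),\qquad ds^2=dt^2-dr^2-r^2\omega^2d\Omega^2 ,
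\ee
where $\chi$ and $\omega$ depend on $x=-r/t$ and $t<0$. The past light cone of the collapse is $x=1$. With $\epsilon=8\pi G\eta^2$, where $\eta$ is the symmetry-breaking scale, the field equations are
\be
(x\omega)_{xx}+\tfrac12\epsilon\,x\omega\chi_x^2=0,\qquad (x^2-1)(x^2\omega^2\chi_x)_x+\sin2\chi=0 ,
\ee
together with a constraint. For $\epsilon=0$ they are solved by $\omega=1$, $\chi=2\arctan x$.

Bizo\'n and Wasserman \cite{BW} proved that for each $0\le\epsilon<1$ and each $n\ge0$ there is a solution, analytic from the centre to the cone, which crosses $\chi=\pi/2$ exactly $n$ times and ends on that value. They shoot from the centre in $\chi_x(0)$, follow the changes in the node number, and treat large $\chi_x(0)$ by rescaling. We borrow these three ideas. With a dilaton, however, a solution may blow up before it reaches the cone, and the node number at fixed $\epsilon$ is bounded, so further arguments are needed.

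\section{Textures in dilaton gravity}

Let $k=a+1\ne0$, and let $P=\epsilon e^{2k\phi}$ be the local gravitational strength. For a massless dilaton the Einstein-frame equations are \cite{DANDO}
\begin{align}
&(x\omega)_{xx}+x\omega\left(\tfrac12P\chi_x^2+\phi_x^2\right)=0,\qquad
(x^2-1)(x^2\omega^2P\chi_x)_x+P\sin2\chi=0,\label{X1}\\
&(x^2\omega^2\phi_x)_x=kP\left(\tfrac12x^2\omega^2\chi_x^2+\frac{\sin^2\chi}{1-x^2}\right),\label{X2}\\
&(x\omega)_x^2-(x^2\omega_x)^2+(x^2-1)x^2\omega^2\left(\tfrac12P\chi_x^2+\phi_x^2\right)=1-P\sin^2\chi .\label{X3}
\end{align}
As in \cite{DANDO} we set $\phi(0)=0$, so that $\epsilon$ is the strength at the centre.

Inside the cone put $x=\tanh\rho$, let a dash denote $d/d\rho$, and define
\begin{gather}
f=\omega\sinh\rho,\quad h=f',\quad u=k\phi,\quad p=\tfrac12k^2P,\quad \nu=k^{-2},\quad \lambda=\epsilon k^2,\nonumber\\
S=\sin^2\chi,\quad v=f\chi',\quad J=pf^2\chi',\quad U=f^2u',\quad K=\nu(u'^2+p\chi'^2).
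\end{gather}
Then $P=2\nu p$ and $p=p_0e^{2u}$ with $p_0=\lambda/2$. The equations become
\begin{gather}
J'=p\sin2\chi,\qquad U'=p(v^2+2S),\qquad f''=f(1-K),\label{SYS}\\
h^2=1+f^2+f^2K-PS .\label{CON}
\end{gather}
The constraint (\ref{CON}) is preserved by (\ref{SYS}). At the centre $f=\chi=u=u'=0$, $h=1$ and $\chi'=b\ge0$. The usual contraction argument at a regular singular point (compare \cite{BW}) gives a unique local solution, depending continuously on $(\nu,p_0,b)$. We also allow $\nu=0$, where $P=0$ and $f=\sinh\rho$. This is the limit $\epsilon\to0$ at fixed $\lambda$.

We call a solution \emph{bounded} if $p$ is bounded on its maximal interval of existence. We will see that it then reaches the cone, where $\chi$, $p$ and $P$ have limits $\chi_\infty$, $p_\infty$ and $\epsilon_1$. A \emph{node} is a zero of $\cos\chi$ at finite $\rho$, and $N$ is the number of nodes. An \emph{$n$-texture} is a bounded solution with $N=n$ and $\cos\chi_\infty=0$. We show in Section III E that the last condition is equivalent to $\chi_x$ being finite at $x=1$, as required in \cite{DANDO}. A $0$-texture is a \emph{ground state}.

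We will prove the following statements.

\medskip\noindent
\textbf{(A)} For every $k\ne0$, $\epsilon_1>0$ and $n\ge0$ there is an $n$-texture with strength $\epsilon_1$ on the light cone.

\medskip\noindent
\textbf{(B)} Every $n$-texture satisfies
\be
\frac1\epsilon-\frac1{\epsilon_1}>k^2\left(n+\frac{\pi^2}{8}\right).\label{SCREEN}
\ee
Given $\kappa>0$, if $\epsilon$ and $\lambda$ are both small enough, then $n$-textures with central strength $\epsilon$ exist for every $n\le(1-\kappa)\sqrt7/(4\pi\lambda)$ and for no $n\ge(1+\kappa)\sqrt7/(4\pi\lambda)$.

\medskip\noindent
\textbf{(C)} A ground state exists if $\epsilon\le1/400$ and $\lambda\le1/4$. There is a constant $\lambda_*$, with $1/4<\lambda_*\le2/3$, such that for $\nu=0$ a ground state exists if and only if $\lambda<\lambda_*$, and is then unique. Given $\kappa>0$, for all small enough $\epsilon$ a ground state exists when $\lambda\le\lambda_*-\kappa$ and does not exist when $\lambda\ge\lambda_*+\kappa$.

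\medskip\noindent
\textbf{(D)} For every texture, a parallelly propagated curvature component diverges on the cone in each frame $e^{2\alpha\phi}g_{\mu\nu}$, including the Einstein frame. The texture nevertheless has a one-parameter family of continuations across the cone. If $k^2\epsilon_1$ is kept bounded and $\epsilon_1$ is small enough, there are continuations that are regular on $1<x\le\infty$.

\subsection{Solutions with a bounded dilaton}

For $b>0$, both $U$ and $p$ increase. Using this and $(h\sinh\rho-f\cosh\rho)'=-Kf\sinh\rho$, we find that $\omega$ is non-increasing and
\be
|J|\le p\rho,\qquad |v|\le\rho/f,\qquad f\le\sinh\rho,\qquad h\le\cosh\rho .\label{E1}
\ee
If $PS\le\bar P<1$ on $[0,\rho]$, then (\ref{CON}) gives $h\ge(1-\bar P+f^2)^{1/2}$ there, and so
\be
f\ge\sqrt{1-\bar P}\,\sinh\rho .\label{E2}
\ee
With a dot for $d/ds=f\,d/d\rho$, the texture equation describes a damped pendulum:
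\be
\ddot\chi+H\dot\chi=\sin2\chi,\qquad H=h+2fu',\qquad \frac{d}{ds}(v^2-2S)=-2Hv^2 .\label{PEND}
\ee

A solution cannot end at finite $\rho$ with $p$ bounded. Suppose that it did. Since $u'=U/f^2$ and $U$ is positive and increasing, $\int d\rho/f^2$ converges at the endpoint. As $J$ is bounded, $U'=J^2/(pf^2)+2pS$ is integrable there, so $U$ is bounded. The constraint then bounds $fh$. Thus $f^2$ is Lipschitz, and the convergence of $\int d\rho/f^2$ keeps it away from zero. All the variables therefore have finite limits and the solution continues.

Now let $p$ be bounded on $[0,\infty)$. Again $\int^\infty d\rho/f^2$ converges, so $f$ is unbounded. Once $h>0$ and $f^2>2\sup P$, the constraint gives $h\ge f/2$ from then on. It follows that $J,U=O(\rho)$, $K=O(\rho^2/f^4)$ and $h^2=f^2+O(1)$. Hence $\omega$ has a positive limit $\omega_1$, and
\be
\chi',\ u'=O(\rho e^{-2\rho}).\label{TAIL}
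\ee
These estimates hold uniformly for nearby parameters as long as $p\le2p_\infty$. Starting them at a large value of $\rho$ shows that nearby solutions never reach that bound. The bounded solutions therefore form an open set of parameters, on which $\chi$ and $p$ vary continuously, uniformly in $\rho$. If we put $p_\infty=\infty$ for the other solutions, then $1/p_\infty$ is continuous everywhere. At $b=0$ we have $\chi\equiv0$ and $p_\infty=p_0$.

We next show that
\be
p_\infty\to\infty\quad\text{as } b\to\infty,\quad\text{locally uniformly in }(\nu,p_0).\label{LARGEB}
\ee
Rescaling $(\rho,f)\to(b\rho,bf)$ sets $\chi'(0)=1$. It replaces $1-K$ by $b^{-2}-K$ in (\ref{SYS}), and $1+f^2$ by $1+f^2/b^2$ in (\ref{CON}). It is enough to show that $p$ is unbounded for the \emph{static solution}, obtained by setting $b^{-2}=0$. If $p$ were bounded, the argument above would show that this solution exists for all $\rho$. Then $f$ is concave and positive, so $h\ge0$, $f\le\rho$ and $H>0$. By (\ref{PEND}), $v^2-2S$ decreases strictly from zero, so $S$ has a positive lower bound on $\rho\ge1$. Hence $U$ grows at least linearly, and $u'\ge U/\rho^2$ is not integrable. This is a contradiction.

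\subsection{Nodes and screening}

The natural measure of screening is the fall in $y=1/p$. Write $y_0=1/p_0$ and
\be
\Delta=y_0-\frac1{p_\infty}=\frac2{k^2}\left(\frac1\epsilon-\frac1{\epsilon_1}\right),\qquad y'=-\frac{2U}{pf^2}.
\ee
The function $c=\cos\chi$ obeys the linear equation
\be
(pf^2c')'=-U'c ,\label{SL}
\ee
so the nodes are simple zeros. Suppose that $c'(\rho_1)=0$, that $c(\rho_2)=0$ with $\rho_1<\rho_2\le\infty$, and that $|c|$ is greatest at $\rho_1$ on this interval. Then (\ref{SL}) gives $pf^2|c'|\le|c(\rho_1)|\,U$. Integrating once more,
\be
y(\rho_1)-y(\rho_2)\ge2 .\label{COST}
\ee
This is an inequality of Bargmann type \cite{BARG}. It shows that $y$ falls by at least $2$ between consecutive zeros of $c$.

On the \emph{first arc}, where $0<\chi<\pi/2$, we have $J>0$ and can use $\chi$ as the independent variable. With $Z=U/J$,
\be
y_\chi=-2Z,\qquad Z_\chi=1+\frac{2S-Z\sin2\chi}{v^2},\qquad v_\chi=\frac{\sin2\chi}{v}-h-2pZv .\label{ARC}
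\ee
We also have the identities
\be
(U-J\chi)'=pB(\chi),\qquad (J\sin\chi)'=U'\cos\chi,\qquad B(\chi)=2S-\chi\sin2\chi .\label{ID}
\ee
The function $B$ increases from $0$ to $2$ on $[0,\pi/2]$, and $\cos\chi$ decreases, so (\ref{ID}) gives
\be
\chi<Z<\tan\chi .\label{ZB}
\ee
Thus $y$ falls by more than $\pi^2/4$ before $\chi$ first reaches $\pi/2$. An $n$-texture has $n$ further intervals to which (\ref{COST}) applies. Hence $\Delta>\pi^2/4+2n$, which is (\ref{SCREEN}).

We will now derive an asymptotic relation between $N$ and $\Delta$. For each small $\delta>0$, every bounded solution satisfies
\be
\left|N-\frac{\sqrt7}{8\pi}\Delta\right|\le C\delta\Delta+C_\delta(1+\nu),\label{COUNT}
\ee
where $C$ is an absolute constant and $C_\delta$ depends only on $\delta$.

Let $R$ be the initial interval, possibly empty, on which $p\le\delta$ and $P\le\delta$. Beyond $R$ we have $y\le\max(1,2\nu)/\delta$. On $R$, (\ref{E1}) and (\ref{E2}) give $f\ge\frac12\sinh\rho$, $|v|\le2$ and $U\le6p\rho$. So $Q=U/(pf)\le12$ and $|y'|\le12\rho/f^2$, and the fall in $y$ over the part of $R$ with $f\ge\delta$ is at most $C_\delta$. The fall before $\chi$ reaches $\pi/4$ is at most $\ln2$, by (\ref{ZB}). By (\ref{COST}), all these parts contribute at most $C_\delta(1+\nu)$ to both $N$ and $\Delta$.

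There remains the interval $I\subset R$, possibly empty, that starts at $\chi=\pi/4$ and on which $f\le\delta$. Let $s$ run from $0$ to $s_1$ on $I$. Up to the end of $I$ we have
\be
h^2=1+f^2+\tfrac12P(pQ^2+v^2-2S),\qquad H=h+2pQ=1+O(\delta),
\ee
and we take $\delta$ so small that $\frac12\le H\le2$.

For $\chi\le\pi/4$ we have $v\ge\chi/2$. Indeed $v/\chi\to1$ at the centre, and at a point with $v=\chi/2$ we would have $v_\chi\ge8/\pi-2>1/2$. Put $\xi=\chi-\pi/2$. By (\ref{PEND}), the energy $\mathcal E=v^2+2\sin^2\xi$ is then at most $2-\pi^2/64$ on $I$. This keeps $|\xi|$ away from $\pi/2$. Moreover
\be
\frac{d}{ds}(\mathcal E+\kappa_0\xi v)=-2Hv^2+\kappa_0\left(v^2-H\xi v-\xi\sin2\xi\right).
\ee
For a small absolute constant $\kappa_0$ the right-hand side is at most a negative constant times $\mathcal E$. So $|\xi|+|v|\le Ce^{-\gamma s}$ with $\gamma>0$ absolute.

It follows that on $I$
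\be
\ddot\xi+[1+O(\delta)]\dot\xi+[2+O(e^{-\gamma s})]\xi=0 .
\ee
The polar angle of $(\dot\xi+\frac12\xi,\ \frac{\sqrt7}2\xi)$ therefore advances at the rate $\frac{\sqrt7}2+O(\delta+e^{-\gamma s})$, and $I$ contains $[\frac{\sqrt7}{2\pi}+O(\delta)]s_1+O(1)$ nodes. On the other hand,
\be
\dot y=-2Q,\qquad \dot Q=v^2+2S-HQ .
\ee
Here $v^2+2S$ tends to $2$ exponentially, so $y$ falls by $[4+O(\delta)]s_1+O(1)$ over $I$. Eliminating $s_1$ gives (\ref{COUNT}).

\subsection{Existence for arbitrary coupling}

Take a bounded solution, and choose $\rho_1$ beyond its last node with $y(\rho_1)-1/p_\infty<2$. Nearby solutions have the same number of nodes in $[0,\rho_1]$. By (\ref{COST}) they have at most one more, and they have none more if $\cos\chi_\infty\ne0$. The set of bounded solutions with $N>n$ is therefore open. The set with $N\le n$ contains a neighbourhood of each of its points, except possibly the $n$-textures. This gives a shooting principle: \emph{a connected family of bounded solutions that contains a member with $N\le n$ and a member with $N>n$ contains an $n$-texture.}

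To prove (A), fix $\nu$ and put $\bar p=\frac12k^2\epsilon_1$. Choose $p_+<\bar p$ with $1/p_+-1/\bar p<2$, and a small $p_-<p_+$. The continuous function
\be
F(p_0,b)=\frac1{\bar p}-\frac1{p_\infty},\qquad p_-\le p_0\le p_+,
\ee
is negative at $b=0$. By (\ref{LARGEB}) it is positive at some large value of $b$ that is independent of $p_0$.

We use the Leray--Schauder continuation principle \cite{LS} in the following form. If a continuous function on a rectangle is negative on the bottom edge and positive on the top edge, its zero set has a connected subset meeting both side edges. Every solution in this subset is bounded and has light-cone strength $\epsilon_1$. At $p_0=p_+$ we have $\Delta<2$, so $N=0$. At $p_0=p_-$ we have $\Delta=1/p_--1/\bar p$, so $N>n$ by (\ref{COUNT}) if $p_-$ is small enough. The shooting principle now gives (A).

To complete (B), note that $y_0=2/\lambda$ and $(1+\nu)/y_0=(\lambda+\epsilon)/2$. Since $\Delta<y_0$, the non-existence claim follows from (\ref{COUNT}) on choosing first $\delta$, and then $\epsilon$ and $\lambda$, small. For existence, fix a large number $M$. At fixed $\nu$ and $p_0$, increase $b$ from zero until $p_\infty$ first equals $Mp_0$. At that point $\Delta=(1-1/M)y_0$, so (\ref{COUNT}) gives $N>(1-\kappa)\sqrt7/(4\pi\lambda)$. The shooting principle supplies an $n$-texture for every smaller $n$.

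\subsection{The critical coupling}

We begin with the explicit range in (C). On the first arc put
\be
q=\tan\tfrac12\chi,\qquad \mu=\sqrt{1-q^2},\qquad \tau=\tanh\tfrac12\rho,\qquad w=v/\sin\chi .
\ee
Then (\ref{ARC}) gives
\begin{align}
qw_q&=(2/w-w)\cos\chi-h-2pZw\sin\chi,\label{WEQ}\\
qZ_q&=\sin\chi\left[1+2(1-Z\cot\chi)/w^2\right],\label{ZEQ}\\
q(\ln\tau)_q&=\omega/w .\label{TEQ}
\end{align}
Near the centre $\tau\sim q/b$, $Z\sim\chi$ and
\be
w=1-\tfrac15\left(2+2b^{-2}-\epsilon+4\lambda\right)q^2+O(q^4).\label{WEXP}
\ee
As long as $P\le1$, the constraint gives $h\ge\cos\chi$, and (\ref{WEQ}) prevents $w$ from returning to $1$. So $w\le1$.

Assume $\epsilon\le1/400$ and $\lambda\le1/4$, so that $y_0\ge8$. The case $\nu=0$ is included. We first show that $p$ is bounded on the first arc when $b\le25/4$.

As long as $P\le1/20$, (\ref{E2}) gives $\omega^2\ge1-S/20$. Integrating (\ref{TEQ}) then gives $q\le be^{1/20}\tau\le\beta\tau$, where $\beta=6.6$. By (\ref{ID}),
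\be
(y+\chi^2)'=-\frac{2(U-J\chi)}{pf^2}\ge-\frac2{f^2}\int_0^\rho B\,d\rho .
\ee
Integrate this, exchange the order of integration, and use $f^2\ge\frac{19}{20}\sinh^2\rho$. The result is
\be
y_0-y\le\frac{\pi^2}4+\frac{40}{19}\int B(\chi)\,\frac{1-\tau}{1+\tau}\,\frac{d\tau}\tau .
\ee
For $\tau\le1/\beta$ we use $\chi\le2\arctan\beta\tau$ and $\int_0^{\pi/2}B\,d\chi/\sin\chi=4-\pi$. For $\tau\ge1/\beta$ we use $B\le2$. This gives
\be
y_0-y\le\frac{\pi^2}4+\frac{40}{19}\left[4-\pi+2\ln\frac{(1+\beta)^2}{4\beta}\right]<7.6 .
\ee
Hence $y>y_0/20$ and $P<1/20$, so the assumption on $P$ is never violated.

Next we show that the solution with $b=25/4$ has a node. By (\ref{WEXP}), $w>\mu^{3/2}$ near the centre. Consider an interval on which this inequality holds. The function $\bar Z=2q/\mu$ has $\bar Z\cot\chi=\mu$ and $q\bar Z_q=2q/\mu^3$. It is a supersolution of the linear equation (\ref{ZEQ}), because $2-\mu^2\ge\mu^3+2(1-\mu)$. Since $\bar Z-Z\to0$ at the centre and the coefficient of $Z$ in (\ref{ZEQ}) is negative, we obtain
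\be
Z\le2q/\mu,\qquad y\ge y_0-8(1-\mu)\ge8\mu .\label{BAR1}
\ee
The function $G=\operatorname{artanh}\sqrt\mu+\arctan\sqrt\mu$ satisfies $qG_q=-\mu^{-3/2}$, and $qe^G\to\sqrt8\,e^{\pi/4}<6.21$ as $q\to0$. By (\ref{TEQ}), $\tau e^G$ is non-increasing, so
\be
\tau\le\frac{6.21}{6.25}\,e^{-G},\qquad h\le\cosh\rho=\frac{1+\tau^2}{1-\tau^2}<\mu^{-1/2}.\label{BAR2}
\ee
At a first point with $w=\mu^{3/2}$, equations (\ref{WEQ}), (\ref{BAR1}) and (\ref{BAR2}) would give
\be
\mu^{1/2}\,q\,(w-\mu^{3/2})_q>\frac{\mu(2-\mu^3)-q^2}{1+q^2}+\frac32q^2-1=\frac{\mu(1-\mu)(4-\mu-\mu^2)}{2(1+q^2)}>0 ,
\ee
which is impossible. Thus (\ref{BAR2}) holds on the whole first arc, and $\rho$ is bounded there. Since $p$ is bounded too, the arc ends at a node.

Let $b_1$ be the infimum of the $b\le25/4$ for which the solution has a node. Having a node is an open condition, and it fails for small $b$. So the solution at $b_1>0$ is nodeless, and hence bounded. If it had $\cos\chi_\infty\ne0$, its neighbours would be nodeless too. It is therefore a ground state.

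\medskip
We now turn to the threshold. Call a solution \emph{equatorial} if it exists for all $\rho$ and $\chi$ increases to $\pi/2$, whether or not $p$ is bounded. The argument has four steps.

\emph{1. Ordering at $\nu=0$.} With $\zeta=pZ$, the equations on the first arc are
\begin{gather}
h_\chi=\frac{h^2-1}v,\qquad v_\chi=\frac{\sin2\chi}v-h-2\zeta v,\nonumber\\
\zeta_\chi=2\zeta^2+p+\frac{2pS-\zeta\sin2\chi}{v^2},\qquad p_\chi=2p\zeta .
\end{gather}
Compare two distinct solutions at equal $\chi$, and let
\be
D=(\tilde h-h,\ v-\tilde v,\ \tilde\zeta-\zeta,\ \tilde p-p).
\ee
Then $D_\chi=AD$, where $A$ is tridiagonal with
\begin{gather}
A_{12}=\frac{h^2-1}{v\tilde v},\qquad A_{21}=1,\qquad A_{23}=2\tilde v,\nonumber\\
A_{32}=\frac{(2pS-\zeta\sin2\chi)(v+\tilde v)}{v^2\tilde v^2},\qquad A_{34}=1+\frac{2S}{\tilde v^2},\qquad A_{43}=2\tilde p .
\end{gather}
These entries are all positive, by (\ref{ZB}).

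We apply the following theorem on such systems \cite{TP}. Let $s^-(D)$ be the number of sign changes in $D$ after its zeros are deleted. Let $s^+(D)$ be the largest number obtainable by assigning signs to the zeros. Then, for a non-zero solution,
\be
s^+(D(\chi_2))\le s^-(D(\chi_1))\qquad\text{if }\chi_2>\chi_1 .\label{SIGN}
\ee

Suppose that $\tilde p_0\ge p_0$ and $\tilde b\le b$. By (\ref{WEXP}), $\tilde v<v$ near the centre. Equations (\ref{TEQ}) and (\ref{ARC}) then give $\tilde\rho>\rho$, $\tilde Z>Z$ and $\tilde p>p$ there. So $D>0$ initially, and by (\ref{SIGN}) $D>0$ on the whole common range of $\chi$.

Suppose now that both solutions are equatorial. For each of them
\be
\ln\coth\tfrac12\rho=\int_\chi^{\pi/2}\frac{d\chi}v ,
\ee
so $D_1$ and $D_2$ cannot keep the same strict sign up to $\pi/2$. By (\ref{SIGN}), $s^-(D)$ therefore never vanishes. In particular there is at most one equatorial solution for each $p_0$, and $\tilde p_0>p_0$ forces $\tilde b>b$. In that case $D$ starts with $D_1<0<D_3,D_4$, so $s^-=1$. If $D_1$ or $D_4$ vanished later we would have $s^+\ge s^-+1\ge2$, contrary to (\ref{SIGN}). Thus for equatorial solutions
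\be
\tilde p_0>p_0\quad\Longrightarrow\quad\tilde p>p\ \text{ and }\ \tilde\rho<\rho\ \text{ at equal }\chi .\label{ORDER}
\ee

\emph{2. Compactness.} For any $\nu$, an equatorial solution obeys a bound of Keller--Osserman type \cite{KO},
\be
pS\le2\pi^2f^2/L^2,\qquad L=\min(\rho,1).\label{KOB}
\ee
To see this, fix $\rho_1$ and use the subscript $1$ for values there. On $[\rho_1,\rho_1+L_1]$ we have $f\le4f_1$, since $\omega$ is non-increasing. Hence $u'\ge U/(16f_1^2)$ and $U'\ge2pS_1$. Comparison with the corresponding equalities gives $p\ge p_1\sec^2[\gamma_1(\rho-\rho_1)]$, where $\gamma_1^2=p_1S_1/(8f_1^2)$. As $p$ stays finite, $\gamma_1L_1\le\pi/2$, which is (\ref{KOB}).

Consider a sequence of ground states along which $\nu\to0$ and $p_0$ has a positive limit. The values of $b$ stay away from zero, because $\chi_\infty\to0$ as $b\to0$. They are also bounded above. Otherwise the static solution of Section III A would inherit an increasing $S$ and the bound $pS\le2\pi^2$, and its $p$ would be bounded. So a subsequence converges to a solution with $\nu=0$, which by (\ref{KOB}) exists for all $\rho$.

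Far enough along the subsequence, $h>0$ at $\rho=1$, and (\ref{CON}) and (\ref{KOB}) give $h^2\ge(1-4\pi^2\nu)f^2\ge f^2/4$ for $\rho\ge1$. Hence $\chi'\le\rho/f^2$ decays uniformly, and the limit is equatorial.

\emph{3. The interval of existence.} Take a ground state with $\nu=0$ and parameters $(p_0,b)$. Choose $b_-<b<b_+$ so close to $b$ that all the solutions between them are bounded. By Step 1, neither end is equatorial. The solution at $b_-$ has larger $\rho$ at equal $\chi$, so it is nodeless with $\chi_\infty<\pi/2$. The solution at $b_+$ has smaller $\rho$ at equal $\chi$, so it has a node. These properties persist under small changes of $(\nu,p_0)$. By the shooting principle, ground states exist for all nearby $(\nu,p_0)$.

The set $\Lambda$ of those $p_0$ that admit a ground state at $\nu=0$ is therefore open. If $\tilde p_0\in\Lambda$, then $\Lambda\cap(0,\tilde p_0]$ is also closed in $(0,\tilde p_0]$, by Step 2 and (\ref{ORDER}). So $\Lambda=(0,p_*)$ for some $p_*$. We put $\lambda_*=2p_*$, and the explicit range proved above gives $\lambda_*>1/4$.

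For the upper bound, $w\le1$ and (\ref{ZEQ}) give $(ZS)_\chi\ge3S$. Hence $Z\ge-\frac32(\chi\cot\chi)_\chi$, and a ground state has $y_0>2\int_0^{\pi/2}Z\,d\chi\ge3$. Thus $\lambda_*\le2/3$.

\emph{4. No equatorial solution at $\nu=0$ has $p_0>p_*$.} By Step 2 there is an equatorial solution with $p_0=p_*$, and it is unbounded because $p_*\notin\Lambda$. It is enough to show that there cannot be two unbounded equatorial solutions.

For any such solution put $m=\frac12\ln(p/f^2)$. By (\ref{KOB}), $m$ is bounded above on $\rho\ge1$, and it satisfies
\be
(f^2m')'=f^2\left[e^{2m}(v^2+2S)-2-f^{-2}\right],\qquad v^2+2S\to2 .
\ee
Fix $\kappa>0$. At large $\rho$ the bracket is bounded below by a positive constant where $m\ge\kappa$, and above by a negative constant where $m\le-\kappa$. If $m\ge\kappa$ and $m'\ge0$ at some large $\rho$, then $m\to\infty$, which is excluded. If $m\le-\kappa$ and $m'\le0$, then $p/f^2$ decays exponentially, so $u'$ is integrable and $p$ is bounded, which is also excluded. So $m$ moves towards $[-\kappa,\kappa]$ whenever it is outside. It cannot stay outside, since $f^2m'$ would then change sign. Therefore $p/f^2\to1$.

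By (\ref{E1}), $\pi/2-\chi=O(\rho e^{-2\rho})$. Substituting in $J'=p\sin2\chi$ gives $J=O(\rho^2)$, and then $\pi/2-\chi=O(\rho^2e^{-4\rho})$. So $J$ has a positive limit $J_\infty$, and
\be
p\sim f^2,\qquad \tfrac12\pi-\chi\sim J_\infty/(4f^4).\label{PROPER}
\ee

Suppose there were two such solutions, with $\tilde p_0>p_0$. At equal $\chi$ we have $\tilde p>p$ and $\tilde f<f$. By (\ref{PROPER}) this forces $\tilde f/f\to1$, and so $\tilde J_\infty=J_\infty$. At equal $\rho$, (\ref{ORDER}) gives $\tilde\chi>\chi$ and $\tilde p>p$. Then (\ref{ID}) shows that $(\tilde U-\tilde J\tilde\chi)-(U-J\chi)$ is positive and increasing. Since $\tilde J\tilde\chi-J\chi\to0$, we have $\tilde U>U$ at large $\rho$. So $\tilde p/p$ exceeds $1$ and is eventually increasing, whereas (\ref{PROPER}) says that it tends to $1$. This contradiction completes Step 4.

\medskip
The last assertion of (C) now follows. For $\lambda\le1/4$ we have the explicit range. On the compact interval $1/4\le\lambda\le\lambda_*-\kappa$, the parameter $\nu=\epsilon/\lambda$ tends to zero uniformly with $\epsilon$, so Step 3 gives existence. Suppose instead that there were ground states with $\epsilon\to0$ and $\lambda\ge\lambda_*+\kappa$. By (\ref{SCREEN}) they would have $\lambda<8/\pi^2$. Step 2 would then produce an equatorial solution excluded by Step 4.

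\subsection{The light cone and the exterior}

Every bounded solution with $b>0$ has $\sin\chi_\infty\ne0$. Otherwise the constraint gives $h^2-f^2\to1$, so $h>f$ at large $\rho$. Since $[e^\rho(h-f)]'=-e^\rho fK\le0$, we would have $h>f$ for all $\rho$. Then $H>0$, and $v^2-2S$ decreases strictly from zero, although its limit is zero.

Now $\chi_x=J/(px^2\omega^2)$. By (\ref{SYS}) and (\ref{TAIL}), $J$ converges if $\sin2\chi_\infty=0$ and is unbounded otherwise. So $\chi_x$ is finite at $x=1$ exactly when $\cos\chi_\infty=0$, as claimed earlier.

For a texture, (\ref{X2}) gives, as $x\to1^-$,
\be
\phi_x\sim\frac{k\epsilon_1}{2\omega_1^2}\ln\frac1{1-x},\qquad \phi_{xx}\sim\frac{k\epsilon_1}{2\omega_1^2(1-x)} .
\ee
The vector $l=\partial_t+\partial_r$ generates affinely parametrised null geodesics, which reach the cone at finite parameter. Along them $l(x)=(1+x)/|t|$. With the sign convention in which it is positive, the Ricci component along $l$ is
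\be
R_{\mu\nu}l^\mu l^\nu=2(l\phi)^2+P(l\chi)^2\sim\frac{2k^2\epsilon_1^2}{\omega_1^4t^2}\ln^2(1-x).\label{PP}
\ee
The cone is therefore a parallelly propagated curvature singularity \cite{ES}, and no $C^2$ extension of the Einstein metric can continue these geodesics. The singularity is weak, in the sense that (\ref{PP}) is integrable along them.

In the frame $e^{2\alpha\phi}g_{\mu\nu}$ the affine tangent is $e^{-2\alpha\phi}l$, and (\ref{PP}) acquires the extra terms $-2\alpha\,l(l\phi)+2\alpha^2(l\phi)^2$. For $\alpha\ne0$ the first of these dominates and diverges like $1/(1-x)$. So no choice of $\alpha$ removes the singularity.

To continue outside the cone, put $z=1/x$, $\lambda_1=k^2\epsilon_1$, $\phi=\phi(1)+k\epsilon_1W$ and $E=e^{2\lambda_1W}$. The equations are
\begin{gather}
\omega_{zz}=-\epsilon_1\omega\left(\lambda_1W_z^2+\tfrac12E\chi_z^2\right),\qquad (\omega^2E\chi_z)_z=-\frac{E\sin2\chi}{1-z^2},\nonumber\\
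(\omega^2W_z)_z=E\left(\tfrac12\omega^2\chi_z^2-\frac S{1-z^2}\right).\label{EXT}
\end{gather}
We match $\omega$, $\chi$, their first derivatives and $\phi$ at $z=1$. Take as unknowns the continuous functions $\omega_z$, $\omega^2E\chi_z$ and $V=\omega^2W_z-\frac12\ln(1-z)$. They satisfy integral equations from $z=1$ whose integrands and Lipschitz constants are $O(\ln^2(1-z))$. The contraction principle gives a local solution for every value of $V(1)$, depending continuously on the data and on $(\epsilon_1,\lambda_1)$.

The constraint (\ref{X3}) holds at $z=1$ by continuity and is conserved. A jump in the finite part of $\phi_x$ produces no source on the cone, because $(x^2-1)\delta(x-1)=0$. So $V(1)$ is a free parameter, and the interior does not determine the exterior.

Finally, let $\epsilon_1\to0$ with $\lambda_1$ and $V(1)$ bounded. By (\ref{E2}) and (\ref{X3}), $(\omega,\omega_x)\to(1,0)$ on the cone. Also $\chi_x(1)$ stays bounded, since $|J_\infty|/p_\infty\le2\int_0^\infty|c|\,d\rho$ and $|c|\le\min(1,\int_\rho^\infty\rho\,d\rho/f^2)$. By compactness and continuous dependence, it is enough to solve (\ref{EXT}) down to $z=0$ when $\epsilon_1=0$ and $\omega\equiv1$. In that case
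\be
\frac d{dz}\left[2\lambda_1W_z^2+E\chi_z^2+\frac{2ES}{1-z^2}\right]=\frac{4zES}{(1-z^2)^2}\ge0 .
\ee
The bracket therefore stays bounded as $z$ decreases from any $z_1<1$. This bounds $\ln E$ and $\chi_z$, and then $W_z$ by (\ref{EXT}). The solution reaches $z=0$, which is the slice $t=0$, $r>0$. This completes the proof of (D).

\section{Discussion}

We have shown that the nodeless texture has a critical coupling, given at weak gravity by
\be
|a+1|\sim\sqrt{\lambda_*/\epsilon},\qquad \tfrac14<\lambda_*\le\tfrac23 .
\ee
The numerical estimate of \cite{DANDO} corresponds to $\lambda_*\approx4/\pi^2$, which lies in this range. Our explicit existence range covers the interiors of all the dilaton solutions plotted there, for which $\epsilon=10^{-3}$ and $|a+1|\le15$. The value $8/\pi^2$, which appears in \cite{DANDO} as a first rough estimate of the critical $\epsilon(a+1)^2$, is by (\ref{SCREEN}) a strict upper bound for every $\epsilon$ and every node number.

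The existence of a critical coupling depends on where the dilaton is normalised. A constant shift of $\phi$ rescales $\epsilon$. If we set $\phi=0$ on the light cone, then (A) gives the whole sequence of textures inside the cone for every $a\ne-1$ and every symmetry-breaking scale, with no analogue of the hypothesis $\epsilon<1$ of \cite{BW}. If we set $\phi=0$ at the centre, the sequence is cut off. By (\ref{COUNT}), each additional node of a highly excited texture raises $1/\epsilon-1/\epsilon_1$ by $4\pi(a+1)^2/\sqrt7$ on average. For $\epsilon=10^{-5}$ and $|a+1|=1$, the leading term in (B) allows about $2\times10^4$ nodes.

The question left open in \cite{DANDO} about the light cone has a definite answer. Although the scalar invariants are finite in the Einstein frame, the curvature diverges there in a parallelly propagated frame. Within this ansatz, no non-trivial solution with $a\ne-1$ is smooth across the cone.

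Our results concern the massless dilaton and exactly self-similar fields, and we have not considered stability. We have characterised $\lambda_*$ but not evaluated it. Uniqueness of the ground state and exact sharpness of the threshold are proved only at $\nu=0$. For $\nu>0$ gravity destroys the tridiagonal form used in Step 1, and whether these two properties hold at fixed $\epsilon>0$ remains open.

\begin{thebibliography}{99}

\bibitem{TUROK} N.~Turok, Phys. Rev. Lett. \textbf{63}, 2625 (1989).

\bibitem{FLAT} J.~Shatah, Comm. Pure Appl. Math. \textbf{41}, 459 (1988); N.~Turok and D.~Spergel, Phys. Rev. Lett. \textbf{64}, 2736 (1990).

\bibitem{DUR} R.~Durrer, M.~Heusler, P.~Jetzer and N.~Straumann, Phys. Lett. B \textbf{259}, 48 (1991); Nucl. Phys. B \textbf{368}, 527 (1992); M.~Barriola and T.~Vachaspati, Phys. Rev. D \textbf{43}, 1056 (1991).

\bibitem{BIZ} P.~Bizo\'n, Commun. Math. Phys. \textbf{215}, 45 (2000).

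\bibitem{BW} P.~Bizo\'n and A.~Wasserman, Phys. Rev. D \textbf{62}, 084031 (2000); \emph{On the existence of self-similar spherically symmetric wave maps coupled to gravity}, gr-qc/0201046, Theorem 1. Their coupling $\alpha$ is our $\epsilon/2$.

\bibitem{LESG} C.~Callan, D.~Friedan, E.~Martinec and M.~Perry, Nucl. Phys. B \textbf{262}, 593 (1985).

\bibitem{DG} O.~Dando and R.~Gregory, Phys. Rev. D \textbf{58}, 023502 (1998); Class. Quantum Grav. \textbf{15}, 985 (1998).

\bibitem{DANDO} O.~Dando, \emph{Textures in dilaton gravity}, gr-qc/9904058.

\bibitem{BARG} V.~Bargmann, Proc. Natl. Acad. Sci. USA \textbf{38}, 961 (1952).

\bibitem{LS} J.~Leray and J.~Schauder, Ann. Sci. \'Ecole Norm. Sup. \textbf{51}, 45 (1934); J.~Mawhin, Topol. Methods Nonlinear Anal. \textbf{14}, 195 (1999).

\bibitem{TP} B.~Schwarz, Pacific J. Math. \textbf{32}, 203 (1970); J.~Smillie, SIAM J. Math. Anal. \textbf{15}, 530 (1984); M.~Margaliot and E.~D.~Sontag, \emph{Revisiting totally positive differential systems: a tutorial and new results}, arXiv:1802.09590.

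\bibitem{KO} J.~B.~Keller, Comm. Pure Appl. Math. \textbf{10}, 503 (1957); R.~Osserman, Pacific J. Math. \textbf{7}, 1641 (1957).

\bibitem{ES} G.~F.~R.~Ellis and B.~G.~Schmidt, Gen. Rel. Grav. \textbf{8}, 915 (1977).

\end{thebibliography}
\end{document}
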